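# A maximum-principle proof of the Hartman–Hrušková–Segev inclusion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartman, Hrušková and Segev proved that every bounded $\mu$-harmonic function on a group is $\theta$-harmonic, provided that $\mu$ asymptotically commutes with $\theta$ and that $\theta$ is absolutely continuous with respect to a convex combination of the powers of $\mu$. Their proof uses martingale convergence and a lemma on perturbed sample paths. We prove the theorem, in full generality, in three short paragraphs. The proof uses one pointwise inequality and a telescoping sum, and needs no limit theorem for the random walk. It also gives their theorem for Markov chains, under weaker hypotheses.

## 1. The theorem and earlier work

Let $G$ be a group with a translation-invariant $\sigma$-algebra $\Sigma$. For a probability measure $\mu$ on $(G,\Sigma)$, let $H^\infty(G,\mu)$ be the space of bounded measurable functions $h\colon G\to\mathbb C$ such that
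$$h(x)=\int h(xy)\,d\mu(y)\qquad\text{for every }x\in G.$$
The following is the main result of [9]. It is the first theorem of that paper's introduction and is restated there as Theorem 3.5.

**Theorem 1 (Hartman–Hrušková–Segev).** *Let $\mu,\theta$ be probability measures on $(G,\Sigma)$, and put $\rho=\sum_{n\ge0}2^{-n-1}\mu^{*n}$. Suppose that*
$$\theta\ll\rho\qquad\text{and}\qquad \|\mu^{*t}*\theta-\theta*\mu^{*t}\|_{TV}\to0\quad(t\to\infty).$$
*Then $H^\infty(G,\mu)\subseteq H^\infty(G,\theta)$.*

### The known proof

The only proof of the full theorem that I know is the one in [9]. Let $(X_t)$ be the $\mu$-random walk and let $V$ be an independent element with law $\theta$. The core of that proof is the limit theorem
$$h(gX_tV)-h(gX_t)\to0\qquad\text{for }h\in H^\infty(G,\mu),\ g\in G. \tag{1}$$
It is deduced from martingale convergence and an argument about alternative futures of a sample path [9, Proposition 3.4]. As noted in [9], Babillot [1, §4] has a different proof of that proposition for bounded harmonic functions. One can also obtain (1) from the square-summability of martingale increments, a device used by Raugi [11].

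### Known special cases

Several cases with exact commutation were known by other methods.

- The abelian case is a form of the Choquet–Deny theorem [4].
- A vector fixed by a convex combination of commuting contractions, with positive weights, is fixed by each of them. This is the Brunel–Falkowitz lemma; see [5, 6]. Gournay [8, §3] proves its version for two measures on a countable group by binomial estimates.
- As explained in [9], the case of commuting admissible measures on a locally compact second countable group follows from boundary theory and results in [2, 3].

### What is new

The contribution of this note is the proof in Section 2, which bypasses (1) altogether. Section 3 shows that the same proof strengthens the Markov chain version, [9, Theorem 3.6]. The separate characterisation of inclusion in [9, §4] is not discussed.

The last step of the proof is modelled on the classical proof of the Choquet–Deny theorem on abelian groups; see Spitzer [12, §24] and Feller [7, Chapter XI]. There one follows a maximising sequence for $h(x+a)-h(x)$, extracts a convergent sequence of translates, and telescopes. Here translation by $a$ is replaced by averaging against $\theta$, and the compactness argument is replaced by inequality (2) below.

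The intermediate statement, that averaging against $\theta$ fixes the harmonic functions as soon as it preserves them, resembles the rigidity of the Poisson boundary under equivariant unital positive maps [10]. That rigidity is mentioned as motivation in [9]. None of the results cited above is used in our proofs.

## 2. Proof of Theorem 1

**Notation.** Write $\|f\|=\sup|f|$. For bounded measurable $f$, put
$$Pf(x)=\int f(xy)\,d\mu(y),\qquad Qf(x)=\int f(xy)\,d\theta(y).$$
As in [9], the statement presupposes that convolution is defined. All we use is that $Pf$ and $Qf$ are measurable and that $\int f\,d(\alpha*\beta)=\iint f(xy)\,d\beta(y)\,d\alpha(x)$. Thus $P^tQ$ and $QP^t$ are the averaging operators of $\mu^{*t}*\theta$ and $\theta*\mu^{*t}$. Both $P$ and $Q$ preserve positivity, fix constants, and do not increase $\|\cdot\|$.

Let $H$ be the space of real bounded measurable functions $h$ with $Ph=h$. By taking real and imaginary parts, it suffices to show that $Qh=h$ for every $h\in H$.

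**Step 1. $Q$ maps $H$ into $H$.**

If $h\in H$, then $Qh=QP^th$, so
$$\|P^tQh-Qh\|\le\|h\|\,\|\mu^{*t}*\theta-\theta*\mu^{*t}\|_{TV}\to0.$$
Hence $PQh=\lim_t P^{t+1}Qh=Qh$.

**Step 2. If $0\le v\in H$ and $v(x_k)\to0$, then $Qv(x_k)\to0$.**

Harmonicity gives $\int v(xy)\,d\rho(y)=v(x)$. Let $\varphi=d\theta/d\rho$ and $c>0$. Splitting the integral $Qv(x)$ over $\{\varphi\le c\}$ and $\{\varphi>c\}$ gives
$$0\le Qv(x)\le c\,v(x)+\|v\|\,\theta\{\varphi>c\}. \tag{2}$$
Put $x=x_k$, let $k\to\infty$, and then let $c\to\infty$.

**Step 3. $Qh=h$ for every $h\in H$.**

Put $M=\sup(Qh-h)$ and $v=M+h-Qh$. Then $v\ge0$, and there are points $x_k$ with $v(x_k)\to0$. By Step 1, each $Q^jv$ is a nonnegative element of $H$. By Step 2 and induction, $Q^jv(x_k)\to0$ for each fixed $j\ge0$. On the other hand,
$$v+Qv+\dots+Q^{n-1}v\;=\;nM+h-Q^nh\;\ge\;nM-2\|h\|.$$
Evaluating at $x_k$ and letting $k\to\infty$ gives $nM\le2\|h\|$ for every $n$. Thus $M\le0$, that is, $Qh\le h$. Applying this to $-h$ gives $Qh=h$. ∎

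### Comparison with the known route

The proof in [9] also contains the total-variation estimate of Step 1, and it also passes from $\rho$ to $\theta$ by absolute continuity, as we do in Step 2. Its remaining ingredients are the path space, martingale convergence, the sample-path proposition, and the passage from almost sure convergence to expectations. These are replaced here by one telescoping sum.

The original proof can be shortened by establishing (1) in mean square. That route still needs a variance identity for each power of $\mu$, convergence of the second moments $P^t(h^2)$, a summation over the powers, and the Cauchy–Schwarz inequality to return to first moments. The proof above needs none of these. It never multiplies two harmonic functions, and after Step 1 it stays inside the ordered vector space $H$.

## 3. Markov chains

Step 3 does not use the group structure, so the Markov chain version needs no new lemma.

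Let $P,Q$ be Markov kernels on a measurable space $(X,\mathcal F)$, acting on bounded measurable functions in the usual way. Put $R=\sum_{n\ge0}2^{-n-1}P^n$. Again let $H$ be the space of real bounded measurable $h$ with $Ph=h$.

**Theorem 2.** *Suppose that for every $\varepsilon>0$ there is a constant $c>0$ such that*
$$Q(x,A)\le c\,R(x,A)+\varepsilon\qquad\text{for all }x\in X,\ A\in\mathcal F. \tag{3}$$
*Then the following are equivalent.*

*(a) $P^tQh-QP^th\to0$ pointwise for every $h\in H$.*

*(b) $Q$ maps $H$ into $H$.*

*(c) $Qh=h$ for every $h\in H$.*

*Proof.* Assume (a) and let $h\in H$. Then $P^tQh\to Qh$ pointwise, and these functions are bounded by $\|h\|$. Dominated convergence gives $PQh=\lim_tP^{t+1}Qh=Qh$. This proves (b).

Assume (b) and let $0\le v\in H$. Apply (3) to $A=\{v>s\}$ and integrate over $0\le s\le\|v\|$. Since $Rv=v$, we get
$$0\le Qv\le c\,v+\varepsilon\|v\|.$$
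As $\varepsilon$ is arbitrary, $v(x_k)\to0$ implies $Qv(x_k)\to0$. The conclusions of Steps 1 and 2 therefore hold, and Step 3 gives (c) word for word.

If (c) holds, both terms in (a) equal $h$. ∎

Theorem 3.6 of [9] derives (c) from two hypotheses. The first is that $Q(x,A)\le cR(x,A)$ for a single constant $c$, which implies (3). The second is that $\|\delta_xP^tQ-\delta_xQP^t\|_{TV}\to0$ for every $x$, which implies (a). So Theorem 2 contains that result.

Theorem 2 also contains Theorem 1, including the case of an unbounded density $\varphi$, because $\theta(A)\le c\rho(A)+\theta\{\varphi>c\}$ for every $A\in\Sigma$.

**The uniformity in (3) cannot be dropped.** On $X=\mathbb Z$, let $P$ move from $0$ to $\pm1$ with probability $1/2$ each. From $x\ne0$, let it step away from $0$ with probability $2/3$ and towards $0$ with probability $1/3$. Put $Qf(x)=f(-x)$.

By symmetry, $PQ=QP$. Since $P$ is irreducible, $Q(x,\cdot)\ll R(x,\cdot)$ for every $x$. Now let
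$$h(x)=\operatorname{sgn}(x)\,(1-2^{-|x|}).$$
For $x\ge1$,
$$Ph(x)=\tfrac23(1-2^{-x-1})+\tfrac13(1-2^{-x+1})=1-2^{-x}=h(x).$$
Since $h$ is odd, $Ph=h$ also holds for $x\le0$. Thus $h\in H$, but $Qh=-h\ne h$.
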